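\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand\F{\mathbb{F}}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\cN{\mathcal{N}}
\newcommand\cU{\mathcal{U}}
\newcommand\cW{\mathcal{W}}

\begin{document}

\title{Groups of formal power series in characteristic zero\\ do not have intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finitely generated group of formal power series in one variable,
under composition and over a field of characteristic zero,
is virtually abelian or has exponential growth.
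We also prove that an amenable group generated by finitely many unipotent elements
of an algebra of characteristic zero is nilpotent.
Both statements fail in positive characteristic.
They answer negatively, for two classical families, a question of
Grigorchuk, Kravchenko and Olshanskii on orderable groups of intermediate growth.
\end{abstract}

\section{Introduction}

A finitely generated group has intermediate growth if the number of its elements
of length at most $m$ grows faster than any polynomial and slower than any exponential.
This does not happen for solvable groups, by the theorems of Milnor \cite{Mi68} and Wolf \cite{Wo68},
nor for linear groups, by the Tits alternative \cite{Ti72}.
The first examples are due to Grigorchuk \cite{Gr84,Gr85}.
One of his torsion-free examples is right orderable \cite{GM93}.
Navas \cite{Nav08} showed that it acts faithfully on an interval by $C^1$ diffeomorphisms,
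and that no group of intermediate growth does so by $C^{1+\alpha}$ diffeomorphisms.

In their study of torsion-free amenable groups,
Grigorchuk, Kravchenko and Olshanskii \cite[Section 3]{GKO} asked about two-sided invariant orders:

\begin{question}\label{q:main}
Can a group of intermediate growth be orderable?
\end{question}

In an ordered group without free subsemigroups, the convex subgroups form a central series
(see \cite{LMR95}).
So the groups to examine are those with a central series whose factors are torsion-free.
For residually nilpotent groups that are not virtually nilpotent,
the known lower bound for the growth is $\exp(\sqrt m)$ \cite{Gr89,LM91}.
It is proved by counting dimensions in a group algebra,
and makes no use of the absence of torsion.

We treat two classical sources of such groups, by different methods.
The first is the group $\cN(\F)$ of formal series $x+a_2x^2+a_3x^3+\cdots$ over a field $\F$, under composition.
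For $\F=\F_p$ this is the Nottingham group.
It contains every countably based pro-$p$ group \cite{Ca97},
and hence the $p$-groups of intermediate growth of \cite{Gr84,Gr85}.
In characteristic zero it is orderable, and our main result shows that the situation is the opposite:
\emph{any two non-commuting elements generate a group of exponential growth}.
It follows that the dichotomy of Milnor and Wolf holds in the group of all invertible formal series
(Corollary \ref{cor:diff}).
Non-solvable groups of convergent series can be studied through their local dynamics, as in \cite{Na94}.
Formal series have no such dynamics, and to our knowledge the dichotomy was not known for them.
We deduce it from a criterion for exponential growth that involves only the associated graded Lie ring
(Theorem \ref{thm:main}).

The second source consists of the groups generated by elements $1+x_i$,
where the $x_i$ generate an infinite-dimensional graded nil algebra.
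In characteristic zero these groups are orderable, and Golod's construction \cite{Go64}
gives examples without free subsemigroups.
The algebra itself can have polynomial growth \cite{LS07}, so they are natural candidates for Question \ref{q:main}.
We show that none of them is amenable (Corollary \ref{cor:nil}).
The closest earlier result we know is the non-amenability of Golod--Shafarevich groups \cite{Er11}.

The proof of the main result does not produce a free subsemigroup.
It starts from a large set of short words, and concatenates many of them,
each conjugated by a short element lying deep in the central series.
These conjugators record the individual factors in high-order coefficients of the product.
The number of bits per letter drops only slightly in this process, and the losses over all scales are summable.
Several ingredients are borrowed.
The short deep words are those of Elkasapy \cite{El16}, which improve on \cite{ET15}.
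Passing to a regular subtree is a standard device from \cite{Bo03}.
The random choice of conjugators is in the spirit of Slepian--Wolf coding \cite{SW73},
and selecting a scale at which an entropy hardly changes is familiar from \cite{Ta16}.

We do not settle Question \ref{q:main} for arbitrary orderable groups.
What is missing is described in Section \ref{sec:remarks}.

\section{Preliminaries}\label{sec:prel}

Logarithms are to base $2$, and $[x,y]=xyx^{-1}y^{-1}$.
Given a finite generating set of a group, we write $|g|$ for word length
and $B(m)=\{g : |g|\le m\}$.
The ratio $\log|B(m)|/m$ has a limit, and the growth is \emph{exponential} if this limit is positive.
A finitely generated group has exponential growth as soon as one of its finitely generated subgroups does.
The Milnor--Wolf theorem states that a finitely generated solvable group
is virtually nilpotent or has exponential growth.
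A group is \emph{orderable} if it has a total order invariant under left and right multiplication.

A \emph{filtration} of a group $G$ is a series $G=G_1\ge G_2\ge\cdots$ with trivial intersection
such that $[G_i,G_j]\le G_{i+j}$. We put $G_j=G$ for $j\le 0$.
The factor $L_j=G_j/G_{j+1}$ is central in $G/G_{j+1}$,
and the commutator makes $L=\bigoplus_{j\ge1}L_j$ a graded Lie ring.
For $g\in G_j\smallsetminus G_{j+1}$ we call $\nu(g)=j$ the \emph{depth} of $g$,
and we call the class $\bar g\in L_j$ its \emph{leading term}. We set $\nu(1)=\infty$.
Conjugate elements have the same leading term.
If $L$ is torsion-free, then $G$ is orderable: order each $L_j$, and let an element be positive when its leading term is.

\begin{defn}
A graded Lie subring $M=\bigoplus M_d$ of $L$ is \emph{separating} if
\[
[u,z]\ne0\qquad\text{whenever}\qquad 0\ne u\in L_j,\quad 0\ne z\in M_d,\quad j<d .
\]
\end{defn}

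For such $u$, the map $z\mapsto[u,z]$ is then injective on $M_d$.

\begin{example}\label{ex:witt}
Let $\F$ be a field of characteristic zero.
Let $\Diff(\F)$ be the group of series $a_1x+a_2x^2+\cdots$ with $a_1\ne0$, under composition,
and let $\cN(\F)$ be the normal subgroup given by $a_1=1$.
Filter $\cN(\F)$ by the subgroups of series congruent to $x$ modulo $x^{j+1}$.
Then $L_j\cong\F$.
The commutator of $x+\alpha x^{i+1}+\cdots$ and $x+\beta x^{j+1}+\cdots$
is $x+(i-j)\alpha\beta x^{i+j+1}+\cdots$.
Hence $L$ is torsion-free, and $L$ itself is separating.
\end{example}

\begin{example}\label{ex:dicritical}
Similarly, consider the formal transformations of $\F^n$ that fix the origin and are tangent to the identity.
Here $L_j$ is the space of vector fields whose coefficients are homogeneous polynomials of degree $j+1$,
with the usual bracket up to sign.
Let $\mathcal E=\sum x_i\partial_i$, and let $M_d$ consist of the fields $P\mathcal E$ with $P$ homogeneous of degree $d$.
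A transformation with leading term in $M$ is called \emph{dicritical}.
For $u\in L_j$ we have
\[
[P\mathcal E,u]=jPu-u(P)\mathcal E ,
\]
so $M$ is a subring.
If this bracket vanishes and $P\ne0$, then $u=Q\mathcal E$ for a rational function $Q$.
The bracket then equals $(j-d)PQ\mathcal E$, so $u=0$ unless $j=d$.
Thus $M$ is separating.
\end{example}

We use the Shannon entropy $H$ of random variables with finitely many values.
We need only its basic properties: the chain rule, the fact that conditioning does not increase entropy,
and the fact that a variable with $N$ values has entropy at most $\log N$.

\section{The first approach: formal power series}\label{sec:main}

\begin{thm}\label{thm:main}
Let $G$ be a group with a filtration whose Lie ring $L$ is torsion-free,
and let $M$ be a separating subring of $L$.
Suppose that $a,b\in G\smallsetminus\{1\}$ have leading terms in $M$, and that $\nu(a)<\nu(b)$.
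Then the subgroup $\langle a,b\rangle$ has exponential growth.
\end{thm}

\begin{cor}\label{cor:diff}
Let $\F$ be a field of characteristic zero.
\begin{enumerate}[label=(\arabic*)]
\item Any two non-commuting elements of $\cN(\F)$ generate a group of exponential growth.
\item Every finitely generated subgroup of $\Diff(\F)$ is virtually abelian or has exponential growth.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:dicritical}
In characteristic zero and in any dimension,
two dicritical formal transformations of different depths generate a group of exponential growth.
\end{cor}

Until the end of the proof of Theorem \ref{thm:main} we fix $G,M,a,b$ as in its statement.
Lengths and balls refer to the generators $a,b$ of $\langle a,b\rangle$, so that $|B(m)|\le5^m$.
Implied constants may depend on $a$ and $b$.

\begin{defn}
A \emph{code} of length $m$ and size $S$ is a set $\cW\subseteq B(m)$ with $\log|\cW|=S$
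whose elements are pairwise distinct modulo $G_i$ for some integer $i\le S^{2/3}$.
Its \emph{rate} is $S/m$.
\end{defn}

The theorem will follow by iterating the next statement.

\begin{prop}\label{prop:step}
There are constants $S_0$ and $C$ with the following property.
If there is a code of length $m$ and size $S\ge S_0$,
then there is a code of length $m'$ and size $S'$, where
\[
S'\ge S^{1.09}
\qquad\text{and}\qquad
\frac{S'}{m'}\ \ge\ \Bigl(1-\frac{C}{\log S}\Bigr)\frac Sm .
\]
\end{prop}

Its proof rests on three lemmas.
The first provides the conjugators.
What matters in it is that the exponent $1.7$ exceeds the exponent $1.45$.

\begin{lem}\label{lem:markers}
There are positive integers $k_l$ with $2k_l\le k_{l+1}\le3k_l$ such that the following holds for all large $l$.
Put $K_l=2^l$.
There is a set $D_l$ of integers in $[k_l,\,3k_l/2]$, and for each $d\in D_l$ a set $C_{l,d}\subseteq\langle a,b\rangle$, such that:
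\begin{enumerate}[label=(\alph*)]
\item $C_{l,d}$ consists of $2^{K_l}$ elements of depth $d$, with pairwise distinct leading terms in $M_d$;
\item the elements of $C_{l,d}$ have length at most $k_l^{1.45}$;
\item $K_l\ge k_l^{0.7}$ and $K_l|D_l|\ge k_l^{1.7}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F_0=F_1=1$, $F_{n+2}=F_{n+1}+F_n$ be the Fibonacci numbers.

\emph{First step: short deep elements.}
Following \cite{El16}, define
\[
f_0=a,\qquad f_1=b,\qquad f_{n+2}=[f_{n+1},f_n^{-1}] .
\]
With $g_n=f_n^{-1}f_{n+1}$ we have $f_{n+1}=f_ng_n$ and $g_{n+1}=f_n^{-1}g_n^{-1}$.
Therefore $|f_n|,|g_n|\le2^{n+1}$.
Put $d_n=\nu(f_n)$.
Since $M$ is separating, induction shows that $d_n<d_{n+1}$, that $d_{n+2}=d_{n+1}+d_n$,
and that $\bar f_{n+2}=-[\bar f_{n+1},\bar f_n]\in M$.

Let $f_n^*$ be obtained by the same recursion from $a^2$ and $b^2$.
Then $|f_n^*|\le2^{n+2}$, and the leading term of $f_n^*$ is $2^{F_n}\bar f_n$.

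\emph{Second step: many depths.}
Put $Y_0=Y_1=\{a\}$ and
\[
Y_n=Y_{n-1}\cup\{[f_n,y] : y\in Y_{n-2}\}\qquad(n\ge2).
\]
We claim that $Y_n$ consists of $F_n$ elements of length at most $2^{n+3}$,
with leading terms in $M$ and with pairwise distinct depths less than $d_{n+1}$.
Indeed, if $y\in Y_{n-2}$, then $\nu(y)<d_{n-1}<d_n$ by induction.
So $[f_n,y]$ has depth $d_n+\nu(y)$, which lies strictly between $d_n$ and $d_{n+1}$,
and it has length at most $2\cdot2^{n+1}+2\cdot2^{n+1}$.

\emph{Third step: many leading terms.}
Put $E_0=\{b,b^2\}$ and
\[
E_{l+1}=\bigl\{[x,f_{2l+2}]\,[x',f^*_{2l+2}] : x,x'\in E_l\bigr\}.
\]
We claim that $E_l$ consists of $2^{K_l}$ elements of depth $d_{2l+1}$,
and that their leading terms are distinct multiples $\lambda z_l$ of a non-zero element $z_l\in M$,
with $1\le\lambda\le N_l:=2^{F_{2l+2}}$.
This is clear for $l=0$.
If $\bar x=\lambda z_l$ and $\bar x'=\lambda'z_l$,
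then the class of the displayed product in $L_{d_{2l+3}}$ is
\[
(\lambda+N_l\lambda')\,z_{l+1},\qquad\text{where}\quad z_{l+1}=[z_l,\bar f_{2l+2}]\ne0 .
\]
The integers $\lambda+N_l\lambda'$ are positive, pairwise distinct, and at most $2N_l^2\le N_{l+1}$.
As $L$ is torsion-free, the claim follows.
The maximal length $\ell_l$ of an element of $E_l$ satisfies $\ell_{l+1}\le4\ell_l+48\cdot4^l$,
so $\ell_l\le12(l+1)4^l$.

\emph{Conclusion.}
Put $k_l=d_{2l+3}$.
Then $k_{l+1}=2d_{2l+3}+d_{2l+2}$ lies between $2k_l$ and $3k_l$.
The set $Y_{2l+2}\smallsetminus Y_{2l+1}$ has $F_{2l}$ elements,
with distinct depths between $d_{2l+2}$ and $d_{2l+3}$.
For each such element $y$, put
\[
d=d_{2l+1}+\nu(y),\qquad C_{l,d}=\{[x,y] : x\in E_l\},
\]
and let $D_l$ be the set of these numbers $d$.
We have $k_l<d<k_l+d_{2l+1}<3k_l/2$.
Since $[z_l,\bar y]\ne0$, statement (a) holds.

Let $\phi$ be the golden ratio.
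Both $k_l$ and $|D_l|=F_{2l}$ are within constant factors of $\phi^{2l}$,
and the elements of $C_{l,d}$ have length $O(l\,4^l)$.
Statements (b) and (c) follow, because $\log2/\log\phi^2=0.720\ldots$
\end{proof}

The second lemma makes a code homogeneous.

\begin{lem}\label{lem:regular}
Let $\cW\subseteq G$ be a set of $2^S$ elements that are pairwise distinct modulo $G_i$.
Then there are a subset $\cU\subseteq\cW$ and positive integers $q_1,\dots,q_{i-1}$ such that
\[
\log|\cU|\ge S-i\log(1+S),
\]
and such that, for $1\le j<i$, every coset of $G_j$ meeting $\cU$ contains exactly $q_j$ cosets of $G_{j+1}$ meeting $\cU$.
\end{lem}

\begin{proof}
We shrink $\cW$ successively for $j=i-1,\dots,1$, considering only cosets that meet the current set.
At step $j$, all cosets of $G_{j+1}$ contain the same number of its elements. Let $N\le2^S$ be the number of these cosets.
Let $n_q$ be the number of cosets of $G_j$ that contain at least $q$ of them.
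Then $\sum_{q=1}^Nn_q=N$ and $\sum_{q=1}^N1/q\le1+S$, so $qn_q\ge N/(1+S)$ for some $q$.
Keep these $n_q$ cosets of $G_j$, keep exactly $q$ cosets of $G_{j+1}$ in each of them, and put $q_j=q$.
This divides the cardinality by at most $1+S$, and preserves what was achieved in the earlier steps.
\end{proof}

Given such a set $\cU$, number the $q_j$ cosets of $G_{j+1}$ inside each coset of $G_j$ that meets $\cU$.
An element $w\in\cU$ then has \emph{digits} $w(j)\in\{1,\dots,q_j\}$, for $1\le j<i$.
If $w'\in\cU$ and $w'\ne w$, then $\nu(w'w^{-1})$ is the least $j$ with $w'(j)\ne w(j)$.
The leading term of $w'w^{-1}$ is determined by $w$, this index $j$, and the digit $w'(j)$.

The third lemma explains how conjugators record the factors of a product.
For $c_1,\dots,c_t\in G\smallsetminus\{1\}$ and $w=(w_1,\dots,w_t)\in G^t$, put
\begin{equation}\label{eq:Phi}
\Pi(w)=w_1\cdots w_t,\qquad
\Phi(w)=(c_1^{-1}w_1c_1)\cdots(c_t^{-1}w_tc_t),\qquad
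R(w)=\Phi(w)\Pi(w)^{-1}.
\end{equation}

\begin{lem}\label{lem:readout}
Suppose that the depths $e_\alpha=\nu(c_\alpha)$ satisfy $e_1\le\dots\le e_t$.
Let $w\ne w'$ be elements of $G^t$, and put
\[
u_\alpha=w'_\alpha w_\alpha^{-1},\qquad
p=\min_\alpha\bigl(\nu(u_\alpha)+e_\alpha\bigr),\qquad
A=\{\alpha : \nu(u_\alpha)+e_\alpha=p\}.
\]
Then $R(w')R(w)^{-1}$ lies in $G_p$, and its class in $L_p$ is $\sum_{\alpha\in A}[\bar u_\alpha,\bar c_\alpha]$.
\end{lem}

\begin{proof}
Put $\pi_\alpha=w_1\cdots w_{\alpha-1}$, and define $\pi'_\alpha$ likewise from $w'$. Then
\[
R(w)=\prod_{\alpha=1}^t\pi_\alpha\,[c_\alpha^{-1},w_\alpha]\,\pi_\alpha^{-1}.
\]
We compare this with the same expression for $w'$, modulo $G_{p+1}$.

For $\beta<\alpha$ we have $\nu(u_\beta)\ge p-e_\beta\ge p-e_\alpha$,
so $\pi'_\alpha\equiv\pi_\alpha$ modulo $G_{p-e_\alpha}$.
Since $[c_\alpha^{-1},w'_\alpha]\in G_{e_\alpha+1}$,
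we may replace $\pi'_\alpha$ by $\pi_\alpha$ in the expression for $R(w')$.

Next, with $\tilde c_\alpha=w_\alpha c_\alpha w_\alpha^{-1}$, we have
\[
[c_\alpha^{-1},w_\alpha]=c_\alpha^{-1}\tilde c_\alpha,
\qquad
[c_\alpha^{-1},w'_\alpha]=c_\alpha^{-1}\,[u_\alpha,\tilde c_\alpha]\,\tilde c_\alpha .
\]
The commutator $[u_\alpha,\tilde c_\alpha]$ lies in $G_p$, so it is central modulo $G_{p+1}$.
Its class in $L_p$ is $[\bar u_\alpha,\bar c_\alpha]$ if $\alpha\in A$, and zero otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $\cW$ be a code of length $m$ and size $S$, with elements distinct modulo $G_i$, where $i\le S^{2/3}$.
Throughout, $S$ is assumed to be sufficiently large.
Let $\cU\subseteq\cW$ and $q_j$ be given by Lemma \ref{lem:regular}.
Put $s_j=\log q_j$ for $1\le j<i$, and $s_j=0$ for all other integers $j$. Then
\begin{equation}\label{eq:T}
T:=\log|\cU|=\sum_js_j
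\qquad\text{satisfies}\qquad
S-S^{2/3}\log(1+S)\le T\le S .
\end{equation}
Let $t=\lfloor S^{0.1}\rfloor$, and let $X$ be uniformly distributed on $\cU^t$, so that $H(X)=tT$.
We shall choose conjugators for which $\Phi(X)$ retains almost all of this entropy.

\medskip
\emph{First step: choice of a range of depths.}
The entropy $h(j)$ of the random coset $\Pi(X)G_j$ is non-decreasing in $j$, and lies between $0$ and $tT$.
Since $k_{l+1}\le3k_l$, at least $(\log S)/200$ indices $l$ satisfy
\begin{equation}\label{eq:k}
2S^{2/3}\le k_l\le S^{0.68}.
\end{equation}
We fix one of them for which
\begin{equation}\label{eq:h}
h(k_{l+1})-h(k_l)\le\frac{200\,tT}{\log S}.
\end{equation}
Write $k=k_l$, $k'=k_{l+1}$, $K=K_l$ and $D=D_l$.

\medskip
\emph{Second step: choice of the depths.}
Choose $e_1,\dots,e_t\in D$ independently and uniformly.
One should picture the $j$th digit of $w_\alpha$ as being recorded at depth $j+e_\alpha$.
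Call a pair $(\alpha,j)$, with $1\le\alpha\le t$ and $1\le j<i$, \emph{crowded} if
\[
\sum_{\beta\ne\alpha}s_{j+e_\alpha-e_\beta}>K/4 .
\]
Given $e_\alpha$, each summand has expectation at most $T/|D|$.
By Markov's inequality, Lemma \ref{lem:markers}(c) and \eqref{eq:k},
a given pair is crowded with probability at most
\[
\frac{4tT}{K|D|}\le\frac{4S^{1.1}}{k^{1.7}}\le S^{-0.03}.
\]
So we can fix $e_1,\dots,e_t$ in such a way that the sum of the $s_j$ over all crowded pairs $(\alpha,j)$
is at most $tTS^{-0.03}$.
This condition is symmetric, so we may assume that $e_1\le\dots\le e_t$.

For $w\in\cU^t$, let $\sigma(w)$ be the list of the digits $w_\alpha(j)$ over all crowded pairs. Then
\begin{equation}\label{eq:sigma}
H(\sigma(X))\le tTS^{-0.03}.
\end{equation}

\medskip
\emph{Third step: choice of the conjugators.}
Choose $c_\alpha\in C_{l,e_\alpha}$ independently and uniformly, and define $\Phi$ and $R$ by \eqref{eq:Phi}.
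Call $w\in\cU^t$ \emph{ambiguous} if there is $w'\in\cU^t$, $w'\ne w$, with
\[
\sigma(w')=\sigma(w)\qquad\text{and}\qquad R(w')\equiv R(w)\pmod{G_{k'}} .
\]
We claim that each fixed $w$ is ambiguous with probability at most $k'2^{-K/2}$.

Suppose that $w'$ is as above, and use the notation of Lemma \ref{lem:readout}.
For $\alpha\in A$ we have $\nu(u_\alpha)<i\le k/2<e_\alpha$. Hence $p<k/2+3k/2\le k'$, and the lemma gives
\begin{equation}\label{eq:collision}
\sum_{\alpha\in A}[\bar u_\alpha,\bar c_\alpha]=0 .
\end{equation}
Each summand is non-zero, because $M$ is separating.
Therefore $A$ contains two distinct indices $\alpha,\alpha'$.
The elements $w_\alpha$ and $w'_\alpha$ differ in digit $p-e_\alpha$, while $\sigma(w)=\sigma(w')$.
So the pair $(\alpha,p-e_\alpha)$ is not crowded, and the same holds for $\alpha'$. Consequently
\begin{equation}\label{eq:load}
\sum_{\beta=1}^ts_{p-e_\beta}
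\ \le\ \sum_{\beta\ne\alpha}s_{p-e_\beta}+\sum_{\beta\ne\alpha'}s_{p-e_\beta}\ \le\ K/2 .
\end{equation}

Now fix an integer $p<k'$ satisfying \eqref{eq:load}, and consider all $w'\ne w$ that give this value of $p$.
For every $\beta$, the digits of $w'_\beta$ below $p-e_\beta$ agree with those of $w_\beta$.
So the set $A$ and the leading terms $\bar u_\alpha$, $\alpha\in A$, are determined by $w$
and by the digits $w'_\beta(p-e_\beta)$, for those $\beta$ with $1\le p-e_\beta<i$.
By \eqref{eq:load}, at most $2^{K/2}$ equations \eqref{eq:collision} arise in this way,
and the list of these equations does not depend on the choice of the $c_\alpha$.

Take one of these equations and one index $\alpha\in A$, and condition on all conjugators other than $c_\alpha$.
The leading term $\bar c_\alpha$ is uniformly distributed on $2^K$ elements of $M_{e_\alpha}$,
and $z\mapsto[\bar u_\alpha,z]$ is injective there.
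So the equation holds with probability at most $2^{-K}$.
Summing over the equations and over $p$ proves the claim.

Since $K\ge k^{0.7}\ge S^{0.4}$ and $k'\le3S^{0.68}$, we have $k'2^{-K/2}\le1/(tT)$.
We can therefore fix $c_1,\dots,c_t$ so that the proportion of ambiguous elements of $\cU^t$ is at most $1/(tT)$.
An element $w$ that is not ambiguous is determined by $R(w)G_{k'}$ and $\sigma(w)$.
Conditioning on whether $X$ is ambiguous, which costs at most one bit, we get
\begin{equation}\label{eq:fano}
H\bigl(X\bigm|R(X)G_{k'},\,\sigma(X)\bigr)\le1+\frac1{tT}\cdot tT=2 .
\end{equation}

\medskip
\emph{Fourth step: the new code.}
Let $Z=\Phi(X)G_{k'}$.
All the $c_\alpha$ lie in $G_k$, so $Z$ determines $\Pi(X)G_k$. Hence
\[
H\bigl(\Pi(X)G_{k'}\bigm|Z\bigr)\le H\bigl(\Pi(X)G_{k'}\bigm|\Pi(X)G_k\bigr)=h(k')-h(k).
\]
Together, $Z$ and $\Pi(X)G_{k'}$ determine $R(X)G_{k'}$.
The chain rule, with \eqref{eq:h}, \eqref{eq:sigma} and \eqref{eq:fano}, now gives
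\[
tT=H(X)\le H(Z)+\frac{200\,tT}{\log S}+tTS^{-0.03}+2 .
\]
Let $\cW'$ contain one element of $\Phi(\cU^t)$ from each coset of $G_{k'}$ that meets this set.
By \eqref{eq:T},
\[
S':=\log|\cW'|\ge H(Z)\ge tS\Bigl(1-O\Bigl(\frac1{\log S}\Bigr)\Bigr).
\]
In particular $S'\ge S^{1.09}$, and $k'\le3S^{0.68}\le(S')^{2/3}$.
By Lemma \ref{lem:markers}(b), the elements of $\cW'$ have length at most
\[
m':=t\,(m+2S^{0.986}).
\]
Thus $\cW'$ is a code of length $m'$ and size $S'$.
Finally $2^S\le5^m$ gives $m\ge S/3$, so $m'\le tm\,(1+6S^{-0.014})$.
The estimate for the rate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $L$ is torsion-free, the powers $a,a^2,\dots,a^{m_1}$ are pairwise distinct modulo $G_{\nu(a)+1}$.
For large $m_1$ they form a code of length $m_1$ and size $S_1=\log m_1$,
with $S_1\ge S_0$ and $\log S_1\ge2C$.
Proposition \ref{prop:step} then yields codes of lengths $m_n$ and sizes $S_n$, for all $n\ge1$,
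with $\log S_{n+1}\ge1.09\log S_n$.
The series $\sum1/\log S_n$ converges, so
\[
\frac{\log|B(m_n)|}{m_n}\ \ge\ \frac{S_n}{m_n}\ \ge\
\frac{S_1}{m_1}\prod_{j=1}^\infty\Bigl(1-\frac C{\log S_j}\Bigr)\ >\ 0 .
\]
Since $m_n\ge S_n/3$ tends to infinity, the growth is exponential.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diff}]
(1) If $u,v\in\cN(\F)$ do not commute, then $\nu(u)<\nu([u,v])<\infty$.
By Example \ref{ex:witt}, Theorem \ref{thm:main} applies to $a=u$ and $b=[u,v]$.

(2) Let $\Gamma\le\Diff(\F)$ be finitely generated and not of exponential growth.
By (1), $\Gamma\cap\cN(\F)$ is abelian.
The quotient by this subgroup embeds in $\F^*$, so $\Gamma$ is metabelian.
By the Milnor--Wolf theorem, it has a nilpotent subgroup $\Gamma_0$ of finite index.

If $\Gamma_0\cap\cN(\F)$ is trivial, then $\Gamma_0$ is abelian.
Otherwise take a non-trivial element $u$ of this intersection, of depth $j$.
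Conjugation by an element $g=\lambda x+\cdots$ of $\Gamma_0$ multiplies $L_j$ by $\lambda^{-j}$.
If $\lambda^j\ne1$, then all the iterated commutators $[g,[g,\dots,[g,u]\dots]]$ have depth $j$, contrary to nilpotency.
So $\lambda^j=1$ for every $g\in\Gamma_0$, and the abelian subgroup $\Gamma_0\cap\cN(\F)$ has finite index.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dicritical}]
Combine Theorem \ref{thm:main} with Example \ref{ex:dicritical}.
\end{proof}

\section{The second approach: unipotent generators}\label{sec:unipotent}

An element $s$ of a unital associative algebra is \emph{unipotent} if $s-1$ is nilpotent.
No assumption on dimension is made in the next statement.

\begin{thm}\label{thm:unipotent}
Let $\mathcal A$ be a unital associative algebra over a field of characteristic zero,
and let $G$ be a group generated by finitely many unipotent elements of $\mathcal A$.
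If $G$ is amenable, then its linear span is finite-dimensional and $G$ is nilpotent.
\end{thm}

\begin{cor}\label{cor:nil}
Let $x_1,\dots,x_n$ be nilpotent elements that generate an infinite-dimensional algebra
over a field of characteristic zero.
Then the group $\langle1+x_1,\dots,1+x_n\rangle$ is not amenable.
In particular, it has exponential growth.
\end{cor}

We use a pruning argument of the kind known from the joints problem \cite{Qu10}.

\begin{lem}\label{lem:core}
Let $s_1,\dots,s_n$ be elements of infinite order in an amenable group $G$, and let $q\ge1$.
There is a non-empty finite set $\Omega\subseteq G$ such that every coset $g\langle s_i\rangle$
that meets $\Omega$ contains at least $q$ of its elements.
\end{lem}

\begin{proof}
By F{\o}lner's criterion there is a finite set $\Omega_0$ with
\[
q\sum_{i=1}^n|\Omega_0s_i\smallsetminus\Omega_0|<|\Omega_0| .
\]
Every coset $g\langle s_i\rangle$ that meets $\Omega_0$ is infinite,
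so it contains a point of $\Omega_0s_i\smallsetminus\Omega_0$.
Hence there are fewer than $|\Omega_0|/q$ such cosets, for all $i$ together.
As long as one of them contains at least one and fewer than $q$ points of the current set, delete these points.
Each coset is used at most once, so the process stops at a non-empty set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unipotent}]
Let $s_1,\dots,s_n\ne1$ be the generators, and choose $q$ with $(s_i-1)^q=0$ for all $i$.
For $g\in G$, the function
\[
r\longmapsto gs_i^r=\sum_{j<q}\binom rj\,g(s_i-1)^j\qquad(r\in\mathbb Z)
\]
is a non-constant polynomial of degree less than $q$ with values in $\mathcal A$.
As the characteristic is zero, $s_i$ has infinite order.
By Lagrange interpolation, the coset $g\langle s_i\rangle$ lies in the span of any $q$ of its elements.

Let $V$ be the span of the set $\Omega$ given by Lemma \ref{lem:core}.
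Then $\Omega s_i^{\pm1}\subseteq V$ for all $i$, so $V$ is invariant under right multiplication by $G$.
For $g\in\Omega$ we get $G=gG\subseteq V$. Thus the span of $G$ is finite-dimensional.

The group $G$ acts faithfully on this span by left multiplication, with the $s_i$ acting unipotently.
By the Tits alternative it is virtually solvable.
Its Zariski closure is generated by one-parameter unipotent groups, so it is connected, and hence solvable.
By the Lie--Kolchin theorem, $G$ is triangular over the algebraic closure of the field.
Its generators are then unitriangular, so $G$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nil}]
The span of the group contains the algebra generated by the $x_i$, so Theorem \ref{thm:unipotent} applies.
Finitely generated groups of subexponential growth are amenable.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The assumption on the characteristic cannot be removed from either theorem.
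For Corollary \ref{cor:diff} this was noted in the Introduction.
For Theorem \ref{thm:unipotent}, observe that the generators of an infinite finitely generated $p$-group
of intermediate growth are unipotent in its group algebra over $\F_p$.

Our two arguments apply to opposite kinds of Lie rings.
The first needs short elements of large depth whose leading terms commute with nothing of smaller degree.
The second needs a representation in which the generators have Jordan blocks of bounded size.
An arbitrary group with a torsion-free central series need not visibly have either feature,
and this is why Question \ref{q:main} is not answered in general.

A natural intermediate problem is to remove the word ``dicritical'' from the higher-dimensional result.
The difficulty is that a conjugator does not record differences that commute with it.

\begin{question}
Let $\F$ be a field of characteristic zero and let $n\ge2$.
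Is every finitely generated group of $\F$-algebra automorphisms of $\F[[x_1,\dots,x_n]]$
virtually nilpotent or of exponential growth?
\end{question}

\begin{thebibliography}{LMR95}

\bibitem[Bo03]{Bo03}
J.~Bourgain, \emph{On the Erd\H{o}s--Volkmann and Katz--Tao ring conjectures},
Geom. Funct. Anal. \textbf{13} (2003), 334--365.

\bibitem[Ca97]{Ca97}
R.~Camina, \emph{Subgroups of the Nottingham group}, J. Algebra \textbf{196} (1997), 101--113.

\bibitem[El16]{El16}
A.~Elkasapy, \emph{A new construction for the shortest non-trivial element in the lower central series},
arXiv:1610.09725.

\bibitem[ET15]{ET15}
A.~Elkasapy and A.~Thom, \emph{On the length of the shortest non-trivial element in the derived and the lower central series},
J. Group Theory \textbf{18} (2015), 793--804.

\bibitem[Er11]{Er11}
M.~Ershov, \emph{Kazhdan quotients of Golod--Shafarevich groups},
Proc. Lond. Math. Soc. \textbf{102} (2011), 599--636.

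\bibitem[Go64]{Go64}
E.~S.~Golod, \emph{On nil-algebras and finitely approximable $p$-groups},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 273--276.

\bibitem[Gr84]{Gr84}
R.~I.~Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem[Gr85]{Gr85}
R.~I.~Grigorchuk, \emph{Degrees of growth of $p$-groups and torsion-free groups},
Mat. Sb. \textbf{126} (1985), 194--214.

\bibitem[Gr89]{Gr89}
R.~I.~Grigorchuk, \emph{On the Hilbert--Poincar\'e series of graded algebras associated with groups},
Mat. Sb. \textbf{180} (1989), 207--225.

\bibitem[GKO]{GKO}
R.~Grigorchuk, R.~Kravchenko and A.~Olshanskii,
\emph{Constructions of torsion-free countable, amenable, weakly mixing groups}, arXiv:1405.7605.

\bibitem[GM93]{GM93}
R.~I.~Grigorchuk and A.~Mach\`i, \emph{On a group of intermediate growth that acts on a line by homeomorphisms},
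Mat. Zametki \textbf{53} (1993), 46--63.

\bibitem[LS07]{LS07}
T.~H.~Lenagan and A.~Smoktunowicz, \emph{An infinite dimensional affine nil algebra with finite Gelfand--Kirillov dimension},
J. Amer. Math. Soc. \textbf{20} (2007), 989--1001.

\bibitem[LMR95]{LMR95}
P.~Longobardi, M.~Maj and A.~H.~Rhemtulla, \emph{Groups with no free subsemigroups},
Trans. Amer. Math. Soc. \textbf{347} (1995), 1419--1427.

\bibitem[LM91]{LM91}
A.~Lubotzky and A.~Mann, \emph{On groups of polynomial subgroup growth},
Invent. Math. \textbf{104} (1991), 521--533.

\bibitem[Mi68]{Mi68}
J.~Milnor, \emph{Growth of finitely generated solvable groups}, J. Differential Geom. \textbf{2} (1968), 447--449.

\bibitem[Na94]{Na94}
I.~Nakai, \emph{Separatrices for non solvable dynamics on $\mathbb C,0$},
Ann. Inst. Fourier \textbf{44} (1994), 569--599.

\bibitem[Nav08]{Nav08}
A.~Navas, \emph{Growth of groups and diffeomorphisms of the interval},
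Geom. Funct. Anal. \textbf{18} (2008), 988--1028.

\bibitem[Qu10]{Qu10}
R.~Quilodr\'an, \emph{The joints problem in $\mathbb R^n$}, SIAM J. Discrete Math. \textbf{23} (2010), 2211--2213.

\bibitem[SW73]{SW73}
D.~Slepian and J.~K.~Wolf, \emph{Noiseless coding of correlated information sources},
IEEE Trans. Inform. Theory \textbf{19} (1973), 471--480.

\bibitem[Ta16]{Ta16}
T.~Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations},
Forum Math. Pi \textbf{4} (2016), e8.

\bibitem[Ti72]{Ti72}
J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem[Wo68]{Wo68}
J.~A.~Wolf, \emph{Growth of finitely generated solvable groups and curvature of Riemannian manifolds},
J. Differential Geom. \textbf{2} (1968), 421--446.

\end{thebibliography}

\end{document}
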